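\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{formal}{Theorem 1 (Formal Version)}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{algo}{Algorithm}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\NE}{\mathsf{NonExp}_\infty}
\newcommand{\NEd}{\mathsf{NonExp}^\dagger_\infty}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\clip}{clip}

\title{Short Proofs of the Decomposition Theorem and the\\ Query--Time Bound for Contraction Fixed Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The decomposition theorem of Chen, Li and Yannakakis combines fixed point algorithms for $\ell_\infty$-nonexpansive maps in dimensions $a$ and $b$ into one for dimension $a+b$. We give a short proof with the same accuracy, query bound and time bound. Each time a slice is solved, we precompose the input map with a retraction that collapses this slice to its solution. The outer algorithm is then querying an actual nonexpansive map, and one lemma about a single retraction carries its output back to the input map. The proof needs no intersection property of boxes, no extension theorem, and no detour through a more general problem.

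We also reprove their second main result, an algorithm with $O(k\log(1/\eps))$ queries and $(k\log(1/\eps))^{O(k)}$ time in dimension $k$. Ternary search on a convex function takes the place of their auxiliary fixed point computation.
\end{abstract}

\section{Introduction}

A map $f:[0,1]^k\to[0,1]^k$ is \emph{nonexpansive} if it is $1$-Lipschitz in the $\ell_\infty$-norm, and a \emph{contraction} if its Lipschitz constant is below $1$. Banach's theorem~\cite{Ban22} gives a contraction exactly one fixed point, and approximating this point to high precision is enough to solve simple stochastic games~\cite{Con92}. We consider the black-box problem $\NE(\eps,k)$: given an oracle for a nonexpansive $f$, find an \emph{$\eps$-fixed point}, that is, an $x$ with $\norm{f(x)-x}_\infty\le\eps$. Both the number of queries and the total time are of interest.\medskip

\noindent\textbf{Prior work on $\NE(\eps,k)$.}
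Shellman and Sikorski~\cite{SS03} solved the problem in $O(\log^k(1/\eps))$ time. Chen, Li and Yannakakis showed that $O(k\log(1/\eps))$ queries suffice~\cite{CLY25}, and later proved the two theorems below~\cite{CLY26b}. The first had already appeared in~\cite{CLY26a}, and Feodorov and Haslebacher~\cite{FH26} used it to obtain a subexponential algorithm. Soleymani and Farina~\cite{SF26} have since reached quasipolynomial time, and Fearnley~\cite{Fea26} describes a polynomial-time algorithm due to OpenAI. We use none of these algorithms.\medskip

\noindent\textbf{Our first contribution.}
Our main result is a simpler proof of the decomposition theorem.

\begin{theorem}[\cite{CLY26b}]\label{thm:dec}
Given algorithms for $\NE(\eps,a)$ and $\NE(\eps,b)$ with query bounds $q(\eps,a)$, $q(\eps,b)$ and time bounds $t(\eps,a)$, $t(\eps,b)$, one can solve $\NE(\eps,a+b)$ using $q(\eps,a)\cdot q(\eps,b)$ queries and time
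\[
O\Big(\big(t(\eps,a)+q(\eps,b)\big)\cdot q(\eps,b)+t(\eps,b)\Big).
\]
\end{theorem}

The only earlier proof we know is that of~\cite{CLY26a,CLY26b}. It answers each query of the $b$-dimensional algorithm by solving an $a$-dimensional slice, restricted to an intersection of boxes around all earlier slice solutions. A joint induction over the rounds shows that this intersection is nonempty and that the slice map sends it into its $\eps$-neighborhood. The answers are then checked to be pairwise consistent, and an extension lemma from~\cite{CLY25} turns them into a nonexpansive map. Since the restricted slice map need not be a self-map, the argument is carried out for a more general problem $\NEd$, with separate reductions leading back to $\NE$.

We keep the nesting of the two algorithms, but we leave the domain alone and change the map. Each round precomposes the current map with one explicit retraction, which depends on that round only. Precomposition preserves the domain and cannot enlarge the range, so every call is automatically valid. There is no intersection to analyze and no need for $\NEd$. The answers are values of the modified map itself, so there is nothing to extend. What remains is Lemma~\ref{lem:pull}, whose proof is one chain of inequalities.

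Two ingredients have precedents. The constraint that slice solutions be no farther apart than their slices comes from~\cite{CLY26a}, as does the triangle inequality in Lemma~\ref{lem:pull}. Precomposition with the projection onto a \emph{fixed} cube is a standard device; see, e.g., \cite[Lemma~2]{SF26}. Our step is to project onto a cube whose radius varies with the slice and vanishes on the slice just solved.\medskip

\noindent\textbf{Our second contribution.}
We also give an elementary proof of the other main result of~\cite{CLY26b}.

\begin{theorem}[\cite{CLY26b}]\label{thm:alg}
One can solve $\NE(\eps,k)$ in time $(k\log(1/\eps))^{O(k)}$ while making only $O(k\log(1/\eps))$ queries.
\end{theorem}

In~\cite{CLY26b}, each query is an approximate fixed point of an auxiliary map built from volumes of pyramids. That map is shown to be nonexpansive, by a reduction to diagonal pairs of points and a volume estimate, and is handed to the algorithm of~\cite{SS03}. We instead query an approximate median of the candidate set. The function to be minimized is an integral of norms, hence convex, and ternary search suffices.

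Choosing queries by minimization is not our idea. Emamjomeh-Zadeh, Kempe and Singhal~\cite{EKS16} query medians to perform binary search in graphs. OpenAI's algorithm obtains balanced points by minimizing a weighted sum of convex functions~\cite[Lemma~3.1]{Fea26}; see also the halving search of~\cite{JC26}. The scheme of cutting a candidate set is from~\cite{CLY25}, Lemma~\ref{lem:safe} is a variant of lemmas in~\cite{CLY25,HLSW25}, and the use of hyperplane arrangements follows~\cite{FH26}. We prove what we need from these sources. Section~\ref{sec:alg} assumes only Banach's theorem and two classical facts about polytopes.

\section{Preliminaries}

Throughout, $\norm{\cdot}$ is the $\ell_\infty$-norm and $\one$ is the all-ones vector. A \emph{box} is a product of nonempty closed subintervals of $[0,1]$. The formal statement in~\cite{CLY26b} concerns $\NEd$, so we define both problems. The same proof will apply to each.

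\begin{definition}\label{def:inst}
An \emph{instance} of $\NE(\eps,k)$ is a nonexpansive map from $[0,1]^k$ to itself. An \emph{instance} of $\NEd(\eps,k)$ is a nonexpansive map from a given box $B\subseteq[0,1]^k$ to $B+[-\eps,\eps]^k$. In both problems the map is accessed by queries, and the task is to find an $\eps$-fixed point in its domain.
\end{definition}

We count costs as the analysis in~\cite{CLY26b} does. Algorithms are deterministic, and the query count includes a query at the point that is output. A query takes one step, and so does a basic operation on vectors, such as a sum, a norm or a coordinatewise maximum. (Charging per coordinate multiplies the overhead in Theorem~\ref{thm:dec} by $a+b$, here as in~\cite{CLY26b}, and does not affect Theorem~\ref{thm:alg}.)

Write $\vee$ and $\wedge$ for coordinatewise maximum and minimum. For any two vectors $\ell,h$, let
\[
\clip_{\ell,h}(x)=\ell\vee(h\wedge x).
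\]
By the distributive law, a composition of two clips is again a clip:
\begin{equation}\label{eq:clip}
\clip_{\ell,h}\circ\clip_{\ell',h'}=\clip_{\ell\vee(h\wedge\ell'),\;h\wedge h'}.
\end{equation}

\section{The Decomposition Theorem}\label{sec:dec}

\begin{formal}
The bounds of Theorem~\ref{thm:dec} hold as stated for $\NE$, and they also hold when $\NE$ is replaced by $\NEd$ throughout.
\end{formal}

Fix either problem, and let $\calA_1$ and $\calA_2$ be the algorithms for dimensions $a$ and $b$. Write the domain of the input $f$ as $X\times Y$, with $X\subseteq\R^a$ and $Y\subseteq\R^b$. Subscripts $X$ and $Y$ denote the two blocks of a vector, and a \emph{slice} is a set $X\times\{y\}$.

If $f$ were constant on each slice, it would define a nonexpansive map on $Y$, and we could give that map to $\calA_2$. But $\calA_2$ sees only the slices it queries, so it is enough to make the map constant on each slice at the moment it is queried. For $w=(u,v)\in X\times Y$, define
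\[
P_w(x,y)=\big(\clip_{u-r\one,\,u+r\one}(x),\ y\big),\qquad\text{where } r=\norm{y-v}.
\]
The clip moves each $x_i$ toward $u_i$ without passing it, so $P_w$ maps every slice into itself. It sends the whole slice through $w$ to the point $w$. It is also nonexpansive, because each of its coordinates is built from $1$-Lipschitz functions of $(x,y)$ by taking maxima and minima.

\begin{lemma}\label{lem:pull}
Let $F:X\times Y\to\R^{a+b}$ be nonexpansive, and let $w=(u,v)$ satisfy $\norm{F(w)_X-u}\le\eps$. If $z$ is an $\eps$-fixed point of $F\circ P_w$, then $P_w(z)$ is an $\eps$-fixed point of $F$.
\end{lemma}

\begin{proof}
Let $z'=P_w(z)$ and $r=\norm{z_Y-v}$. Then $\norm{F(z')-z}\le\eps$ and $\norm{z'-w}\le r$. Only coordinates with $z'_i\ne z_i$ need checking. If $z'_i<z_i$, then $i\le a$ and $z'_i=u_i+r$, so
\[
z'_i-\eps\ <\ z_i-\eps\ \le\ F(z')_i\ \le\ F(w)_i+r\ \le\ u_i+\eps+r\ =\ z'_i+\eps .
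\]
The case $z'_i>z_i$ is symmetric.
\end{proof}

\begin{algo}\label{alg:dec}
Set $F_0=f$ and run $\calA_2$ on the domain $Y$. Handle its $j$-th query $y^j$ as follows.
\begin{enumerate}
\item Run $\calA_1$ on the map $x\mapsto F_{j-1}(x,y^j)_X$ with domain $X$. Let $x^j$ be its output, and put $w^j=(x^j,y^j)$.
\item Give $\calA_2$ the answer $F_{j-1}(w^j)_Y$, and set $F_j=F_{j-1}\circ P_{w^j}$.
\end{enumerate}
When $\calA_2$ outputs one of its queries $y^s$, return $P_{w^1}\circ\cdots\circ P_{w^{s-1}}(w^s)$.
\end{algo}

\begin{proof}[Proof of Theorem~\ref{thm:dec}]
\textbf{Correctness.}
Each $F_j$ is nonexpansive on $X\times Y$ and takes only values that $f$ takes. Hence $F_j(\cdot,y)_X$ and $F_j(x,\cdot)_Y$ are instances for all $x\in X$ and $y\in Y$. In particular every call to $\calA_1$ is valid, and so
\begin{equation}\label{eq:inner}
\norm{F_{j-1}(w^j)_X-x^j}\le\eps\qquad\text{for every } j.
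\end{equation}

On the slice $X\times\{y^j\}$, the map $F_j$ has the constant value $F_{j-1}(w^j)$. So does every later $F_n$, because each $P_w$ maps this slice into itself. Fix any $x^0\in X$. After $n$ rounds, $\calA_2$ has therefore received exactly the answers it would receive from the instance $F_n(x^0,\cdot)_Y$. As this holds for every $n$, the algorithm $\calA_2$ halts within its query and time bounds, and its output $y^s$ is within $\eps$ of the answer $F_{s-1}(w^s)_Y$.

Together with \eqref{eq:inner}, this says that $w^s$ is an $\eps$-fixed point of $F_{s-1}$. By \eqref{eq:inner} we may apply Lemma~\ref{lem:pull} to $F_{j-1}$ and $w^j$ for $j=s-1,\dots,1$ in turn. Thus the returned point is an $\eps$-fixed point of $F_0=f$.\medskip

\noindent\textbf{Query complexity and time complexity.}
On the slice $X\times\{y^j\}$, the map $P_{w^1}\circ\cdots\circ P_{w^{j-1}}$ is a composition of $j-1$ clips. At the start of round $j$ we merge them into one by \eqref{eq:clip}, in $O(j)$ steps. Each query of $\calA_1$ then costs one clip and one query to $f$, and $F_{j-1}(w^j)$ is among the values so obtained. A round therefore uses at most $q(\eps,a)$ queries and $O(t(\eps,a)+q(\eps,b))$ time. There are at most $q(\eps,b)$ rounds, $\calA_2$ itself uses $t(\eps,b)$ time, and forming the output takes $O(q(\eps,b))$ steps. These add up to the stated bounds.
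\end{proof}

\noindent\textit{Remark.}
The proof uses nothing about $Y$ except its metric. It therefore applies to nonexpansive self-maps of $[0,1]^a\times Y$ under the maximum metric, for any metric space $Y$ that has a fixed point algorithm $\calA_2$, with a distance evaluation counted as one step.

\section{Implementation of the Query-Efficient Algorithm}\label{sec:alg}

This section proves Theorem~\ref{thm:alg} and is independent of Section~\ref{sec:dec}. We assume $\eps<1/2$, since otherwise the center of the cube is a solution.

\subsection{Medians and $\ell_\infty$-halfspaces}

For a measurable set $S\subseteq[0,1]^k$ and $p\in\R^k$, let
\[
\Phi_S(p)=\int_S\norm{z-p}\,dz .
\]
This function is convex and $1$-Lipschitz. Clipping $p$ to the cube does not increase it, so its minimum over $\R^k$ is attained in $[0,1]^k$. Call $p\in[0,1]^k$ an \emph{$\eta$-median} of $S$ if $\Phi_S(p)\le\min\Phi_S+\eta$.

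For $c\in\R^k$ and $s\in\{\pm1\}^k$, define the \emph{pyramids} $K_i(c,s)$ and the \emph{$\ell_\infty$-halfspace} $H(c,s)$ by
\[
K_i(c,s)=\big\{z\in\R^k: s_i(z_i-c_i)=\norm{z-c}\big\},\qquad H(c,s)=\bigcup_{i=1}^kK_i(c,s).
\]

\begin{lemma}\label{lem:half}
Let $p$ be an $\eta$-median of $S$, let $s\in\{\pm1\}^k$ and $\delta>0$, and put $S'=S\cap H(p+\delta s,s)$. Then $\vol(S')\le\vol(S)/2+\eta/(2\delta)$.
\end{lemma}

\begin{proof}
Let $c=p+\delta s$. For $z\in K_i(c,s)$ we have $\norm{z-p}\ge s_i(z_i-p_i)=\norm{z-c}+\delta$. So moving from $p$ to $c$ brings every point of $S'$ closer by $\delta$, while no distance grows by more than $\delta$. Hence
\[
-\eta\le\Phi_S(c)-\Phi_S(p)\le-\delta\vol(S')+\delta\big(\vol(S)-\vol(S')\big).\qedhere
\]
\end{proof}

\subsection{The query-efficient algorithm}

Let $f$ be the input. The map $g=(1-\eps/2)f$ is a contraction of the cube; let $x^*$ be its fixed point. Set $\delta=\eps^2/32$ and $\eta=\delta^{k+1}/2$.

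\begin{algo}\label{alg:cut}
Start with $S=[0,1]^k$ and repeat the following round.
\begin{enumerate}
\item Compute an $\eta$-median $p$ of $S$ and query $f(p)$. If $\norm{f(p)-p}\le\eps$, return $p$.
\item Choose $s\in\{\pm1\}^k$ with $s_i(g(p)_i-p_i)\ge0$ for all $i$, and replace $S$ by $S\cap H(p+\delta s,s)$.
\end{enumerate}
\end{algo}

\begin{lemma}\label{lem:safe}
In step 2, the set $H(p+\delta s,s)$ contains every $z$ with $\norm{z-x^*}\le\delta$.
\end{lemma}

\begin{proof}
Let $r=\norm{p-x^*}$ and $c=p+\delta s$. From $\eps<\norm{f(p)-p}\le\eps/2+\norm{g(p)-p}\le\eps/2+2r$ we get $r>\eps/4$. Thus, for every $i$,
\[
s_i(p_i-x^*_i)\le s_i\big(g(p)_i-x_i^*\big)\le(1-\eps/2)\,r<r-4\delta .
\]
The vector $c-z$ is within $2\delta$ of $p-x^*$, so $s_i(c_i-z_i)<r-2\delta\le\norm{c-z}$ for every $i$. A coordinate $i$ that attains the norm of $c-z$ must therefore satisfy $s_i(z_i-c_i)=\norm{z-c}$.
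\end{proof}

By Lemma~\ref{lem:safe}, $\vol(S)\ge\delta^k$ at all times. Hence $\eta/(2\delta)\le\vol(S)/4$, and by Lemma~\ref{lem:half} each execution of step 2 multiplies $\vol(S)$ by at most $3/4$. So Algorithm~\ref{alg:cut} returns an $\eps$-fixed point after at most
\begin{equation}\label{eq:rounds}
1+k\log_{4/3}(1/\delta)=O(k\log(1/\eps))
\end{equation}
rounds, with one query in each.

\subsection{A simple algorithm for medians}

We minimize $\Phi_S$ by the usual ternary search, nested over the coordinates.

\begin{lemma}\label{lem:ternary}
Let $\Phi:[0,1]^k\to\R$ be convex and $1$-Lipschitz, and let $m\ge1$ be an integer. With $(2m)^k$ evaluations of $\Phi$ and $O((2m)^k)$ further steps, one can find a point whose value is at most $\min\Phi+(2^k-1)(2/3)^m$.
\end{lemma}

\begin{proof}
We use induction on $k$; for $k=0$ we evaluate the only point. The function $\psi(\tau)=\min\{\Phi(p):p_k=\tau\}$ is convex and $1$-Lipschitz. A recursive call at $\tau$ gives a point with value in $[\psi(\tau),\psi(\tau)+e]$, where $e=(2^{k-1}-1)(2/3)^m$. Start from the interval $[0,1]$ and repeat $m$ times: make calls at the two points that trisect the interval, and discard the outer third next to the one with the larger value, breaking ties arbitrarily. Return the best point seen, and let $M$ be its value.

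Suppose $\tau$ is discarded after calls at $\alpha$ and $\beta$, where $\beta$ gave the larger value. Then $\psi(\beta)-\psi(\alpha)\ge-e$, and $\tau=\beta+\theta(\beta-\alpha)$ for some $\theta\in[0,1]$. By convexity,
\[
\psi(\tau)\ge\psi(\beta)+\theta\big(\psi(\beta)-\psi(\alpha)\big)\ge M-2e .
\]
If $\tau$ is never discarded, it is within $(2/3)^m$ of the last call, so $\psi(\tau)\ge M-e-(2/3)^m$. In both cases $M-\psi(\tau)\le2e+(2/3)^m=(2^k-1)(2/3)^m$.
\end{proof}

To evaluate $\Phi_S$ we use two classical facts. First, $N$ hyperplanes cut $\R^k$ into at most $\sum_{i\le k}\binom Ni\le(N+1)^k$ open cells. Second, the volume of a bounded convex polytope in $\R^d$ given by $N>d$ inequalities can be computed with $N^{O(d)}$ arithmetic operations, by Lasserre's recursion over its facets~\cite{Las83}.

\begin{lemma}\label{lem:eval}
During the first $n$ rounds of Algorithm~\ref{alg:cut}, the set $S$ can be stored so that each update, and each evaluation of $\Phi_S$ at a point of the cube, takes time $N^{O(k)}$, where $N=2k^2(n+1)$.
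\end{lemma}

\begin{proof}
The $k$ pyramids of one round have disjoint interiors, and each is an intersection of at most $2k$ ordinary halfspaces. Choosing one pyramid from each past round and intersecting them with the cube gives a convex polytope, which we call a \emph{piece}. The pieces have disjoint interiors and their union is $S$. At most $N$ hyperplanes occur in their descriptions, and each piece of positive volume contains a cell of these hyperplanes. So there are at most $(N+1)^k$ such pieces, and we store their list.

To update the list, intersect each piece with each new pyramid and drop the results of volume zero. To evaluate $\Phi_S(p)$, sum over the listed pieces $C$ the quantity
\[
\int_C\norm{z-p}\,dz=\vol_k(C)-\vol_{k+1}\big\{(z,\tau):z\in C,\ \norm{z-p}\le\tau\le1\big\}.
\]
Both terms are volumes of convex polytopes with $O(N)$ inequalities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
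Run Algorithm~\ref{alg:cut}. By \eqref{eq:rounds}, it has $n=O(k\log(1/\eps))$ rounds and as many queries. In each round, Lemma~\ref{lem:ternary} with $m=\lceil\log_{3/2}(2^k/\eta)\rceil=O(k\log(1/\eps))$ finds an $\eta$-median without querying $f$. By Lemma~\ref{lem:eval}, the total time is
\[
n\cdot(2m)^k\cdot\big(2k^2(n+1)\big)^{O(k)}=(k\log(1/\eps))^{O(k)}.\qedhere
\]
\end{proof}

\end{document}
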